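\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\cp{\mathrm{cp}}
\def\eps{\varepsilon}
\def\nd{\bar d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\begin{document}

\title{Decomposition of Graphs with a Given Number of Edges into Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,m)$ be the least integer such that the edge set of every graph with $n$ vertices and $m$ edges can be partitioned into at most $f(n,m)$ cliques. Erd\H{o}s, Goodman and P\'osa proved that $f(n,m)\le n^2/4$, and in 1971 Erd\H{o}s asked how this bound improves when $m>n^2/4$. In this paper, we determine $f(n,m)$ up to an error of $o(n^2)$ for every $m$. Three different kinds of graphs are asymptotically extremal, according to the edge density.
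\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or multiple edges. We write $u\sim v$ if $u$ and $v$ are adjacent, so $v\not\sim v$. A {\em non-neighbor} of $v$ is a vertex $u\ne v$ with $u\not\sim v$. For a vector $y$ indexed by vertices and a vertex set $S$, put $y(S)=\sum_{u\in S}y_u$. We identify each vertex with its unit vector.

A {\em clique partition} of a graph $G$ is a partition of $E(G)$ into edge sets of complete subgraphs. Let $\cp(G)$ be the least number of parts in a clique partition, and define
$$f(n,m)=\max\{\cp(G):\ G\mbox{ has $n$ vertices and $m$ edges}\}.$$
Bipartite graphs show that $f(n,m)=m$ for $m\le n^2/4$. Erd\H{o}s, Goodman and P\'osa~\cite{EGP} proved that $f(n,m)\le n^2/4$ for all $m$. Erd\H{o}s~\cite{Erdos} then raised the following problem, which is Problem 1017 in~\cite{Bloom}.

\begin{prob}[\cite{Erdos}]\label{PROB}
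Estimate $f(n,m)$ for $m>n^2/4$.
\end{prob}

Lov\'asz~\cite{Lovasz} treated the version in which the cliques may share edges. For partitions, upper bounds have come from packing cliques of a fixed order. Let $m=\lfloor n^2/4\rfloor+k$. Gy\H{o}ri~\cite{Gyori} found $k-O(k^2/n^2)$ edge-disjoint triangles when $k=o(n^2)$. For general $k$, Kr\'al', Lidick\'y, Martins and Pehova~\cite{KLMP} found $2k/3-o(n^2)$ of them, which gives $f(n,m)\le n^2/4-k/3+o(n^2)$. Balogh and Wigal~\cite{BW} extended this packing theorem to larger cliques. For $K_4$-free graphs, Gy\H{o}ri and Keszegh obtained a sharp result (see~\cite{LZ} for a recent extension).

\begin{thm}[\cite{GK}]\label{THM:GK}
A $K_4$-free graph $G$ with $n$ vertices and $\lfloor n^2/4\rfloor+k$ edges has $k$ edge-disjoint triangles. Hence $\cp(G)\le\lfloor n^2/4\rfloor-k$.
\end{thm}

Weighted clique partitions, with no condition on the number of edges, were studied by Balogh, He, Krueger, Nguyen and Wigal~\cite{BHKNW} and by Zhang~\cite{Zhang}. To our knowledge, the limit of $f(n,m)/n^2$ was not known for any limiting value of $m/n^2$ strictly between $1/4$ and $1/2$.

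In this paper, we solve Problem~\ref{PROB} asymptotically at every density. A {\em pattern} is a quadruple $\pi=(a,b,c,\delta)$ of nonnegative reals with $a+b+c=1$ and $\delta\le bc$. Put
$$\mu_\pi=\frac{a^2+b^2}2+\delta,\qquad h_\pi=\frac{(1-2a)c-\delta}3-\frac{(1-2a)^2}2 .$$
Let $g(0)=0$, and for each integer $k\ge2$ let
$$g(a)=\frac{2a(1-a)}{k+1}-\frac{(1-a)^2}{k(k+1)}\qquad\mbox{if }\ \frac1{k+1}\le a\le\frac1k .$$
Finally, let
$$F(\mu)=\begin{cases}
g(\sqrt{2\mu}) & \mbox{if } 0\le\mu<2/25,\\
\mu+\max\{h_\pi:\ \mu_\pi\ge\mu\} & \mbox{if } 2/25\le\mu\le1/2.
\end{cases}$$

\begin{thm}\label{THM:Main}
Uniformly for $0\le m\le\binom n2$,
$$f(n,m)=F\left(\frac12-\frac m{n^2}\right)n^2+o(n^2).$$
\end{thm}

The extremal examples consist of two independent sets $A,B$ and a clique $C$, with $A$ completely joined to $B\cup C$. A numerical evaluation of $F$ shows the following three phases. For $1/4<m/n^2<0.383\ldots$, the set $B$ is completely joined to $C$. From there up to $0.402\ldots$, there are no edges between $B$ and $C$. At higher densities $B$ is empty. Since $F(\mu)>\mu$ for $0<\mu<1/4$, the bound on $\cp(G)$ in Theorem~\ref{THM:GK} fails for general graphs at every intermediate density. We do not determine the lower order terms of $f(n,m)$.

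Part of our proof resembles the method by which Hou, Qiu and Liu~\cite{HQL} decompose graphs into fans and single edges. Edges inside a class of a vertex partition are completed to edge-disjoint copies by crossing edges, and vertices of large inner degree are treated separately. Our graphs are far from the Tur\'an graph, so we obtain the partition from a variational argument instead of a stability theorem. This argument draws on Zykov symmetrization as used in~\cite{BHKNW}, on the two-constraint symmetrization of F\"uredi and Maleki~\cite{FM}, and on the use of Lagrange multipliers by Razborov~\cite{Razborov} and Nikiforov~\cite{Nikiforov}. The lower bound for empty $B$ is the variance bound of design theory~\cite{Stinson}. Graphs of the second kind appear in~\cite{BW} as examples with few edge-disjoint triangles.

Section 2 collects the lemmas, and Section 3 proves Theorem~\ref{THM:Main}.

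\section{Lemmas}

Call $w:E(G)\to\mathbb R$ {\em admissible} if its sum over the edges of each clique is at most $1$. Given $w$ and $y\in\mathbb R^{V(G)}$, put
$$W(y)=\sum_{uv\in E(G)}w(uv)y_uy_v,\quad N(y)=\frac12\sum_{(u,v):\,u\not\sim v}y_uy_v,\quad h(y)=W(y)-N(y).$$
For a probability vector $x$, let $\phi(G,x)$ be the maximum of $W(x)$ over admissible $w$. It is continuous in $x$, as the maximum is attained at one of finitely many vertices of a polyhedron. By duality, $\phi(G,x)$ is the least total weight of a nonnegative weighting of the cliques in which each edge $uv$ receives exactly $x_ux_v$. The next lemma is the case of edge decompositions with unit costs in Theorem 1.10 of~\cite{BHKNW}.

\begin{lem}[\cite{BHKNW}]\label{LEM:frac}
If $G$ has $n$ vertices and $x$ is uniform, then $\cp(G)\le\phi(G,x)n^2+o(n^2)$, uniformly in $G$.
\end{lem}

Write $H(\mu)=F(\mu)-\mu$. For $\mu<2/25$ and $\frac1{k+1}<\sqrt{2\mu}<\frac1k$ we have
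\begin{equation}\label{EQ:slope}
F'(\mu)=\frac2{k\sqrt{2\mu}}-\frac2k-\frac2{k+1}.
\end{equation}
So $F$ is strictly concave on each such piece. Also $F'\ge5/6$ on all pieces, $F'\ge11/10$ when $\sqrt{2\mu}<1/4$, and $F(\mu)/\mu$ is decreasing. For $2/25\le\mu<1/4$ put $t=1/4-\mu$ and $\beta(\mu)=H(\mu)/t$. Define
$$\ell(\tfrac7{48})=\tfrac7{288},\qquad \ell(\tfrac15)=\tfrac2{65},\qquad \ell(\tfrac29)=\tfrac1{30},\qquad \ell(\tfrac{17}{42})=\tfrac{17}{336}.$$

\begin{lem}\label{LEM:H}
We have $F(\mu)=1/2-\mu$ for $\mu\ge1/4$, and the following hold.
\begin{enumerate}
\item[(a)] $\beta$ is positive and non-increasing. Hence $H$ is strictly decreasing on $[2/25,1/2]$.
\item[(b)] $H(\mu)\ge h_\pi-\frac{17}{42}(\mu-\mu_\pi)$ whenever $\max\{\mu_\pi,2/25\}\le\mu\le1/4$.
\item[(c)] $F$ is continuous, and $H(\mu)\le1/54$ for $\mu\ge11/126$.
\item[(d)] For each $\mu\in[0,1/2]$, some pattern has $c\le2/3$, $\mu_\pi\ge\mu$ and $h_\pi\ge H(\mu)$.
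\item[(e)] $H(\mu)+\alpha\mu\ge\ell(\alpha)$ for $2/25\le\mu\le1/4$ and the four values of $\alpha$ above.
\item[(f)] If $\mu\in(0.12,1/4)$ is a local minimizer of $\mu'\mapsto H(\mu')+\eps\mu'$, then $\eps-\beta(\mu)\le\beta(\mu)\min\{\frac83,\frac1{2\mu}\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For a pattern put $\sigma=1-2a$, $d=a-b=c-\sigma$ and $t_\pi=1/4-\mu_\pi$. Then
$$h_\pi=\frac{(3d-c)(c-d)}6-\frac\delta3\le\frac{c^2}{18},\qquad 4t_\pi=2c-c^2-d^2-4\delta .$$
If $h_\pi>0$, then $c/3<d<c$. If $\delta=bc$, then
\begin{equation}\label{EQ:U}
h_\pi=\frac{c(c-a)}3-\frac{\sigma^2}2,\qquad t_\pi=\frac{c^2}2-\frac{\sigma^2}4 .
\end{equation}
Moreover $2t_\pi-h_\pi=\frac13ac+\frac53(bc-\delta)+\frac23c^2\ge0$, with equality when $c=0$. This gives $F$ for $\mu\ge1/4$.

(a) Patterns with $\delta=0$, $d=2c/3$ and small $c$ show that $\beta>0$. Deform any pattern with $h_\pi>0$ in three stages. First decrease $\delta$ to $0$. Here $h_\pi-t_\pi/3$ is constant, and it is negative because $4t_\pi\ge c^2$ at the end. Next scale up $(c,d)$ until $b=0$. Finally, if $a>2/5$, decrease $a$ to $2/5$ with $b=0$; here $dh_\pi/dt_\pi=8/3-1/a\ge1/6\ge h_\pi/t_\pi$. The ratio $h_\pi/t_\pi$ never decreases, and we end with $\mu_\pi\le2/25$. This proves (a).

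(b) We deform $\pi$ while $h_\pi>0$, increasing $\mu_\pi$, and bound the rate $-dh_\pi/d\mu_\pi$. First increase $\delta$ to $bc$, at rate $1/3$, and from then on keep $\delta=bc$. While $a<0.44$, transfer weight from $c$ to $a$. The rate is $1-(a/3+\sigma)/d\le8/3-1/a<17/42$. Then transfer weight from $c$ to $b$, at rate $(2c-a)/(3c)\le17/42$.

(c) If $h_\pi>1/72$, then $c>1/2$ and $b<\sigma/2$, so
$$h_\pi+\mu_\pi/3\le a-\tfrac76a^2-\tfrac16\le\tfrac1{21}.$$
This gives the stated bound. If $h_\pi>1/50$, then $h_\pi\le a-\frac43a^2-\frac16$ forces $a<2/5$, and the display gives $\mu_\pi<2/25$. So $H(2/25)=1/50$, and the two formulas for $F$ agree at $2/25$. Continuity now follows from (a) and (b).

(d) For $\mu\le9/128$ we have $H(\mu)\le1/48$, and we take $(3/8,0,5/8,0)$. For $9/128\le\mu\le2/25$ take $a=\sqrt{2\mu}$ and $b=0$. For $\mu\ge1/4$ take $c=0$. Otherwise take an optimal pattern. It has $c\ge2\sigma$, since otherwise transferring weight from $c$ to $a$ with $\delta/c$ fixed increases both $h_\pi$ and $\mu_\pi$. Thus $1-c\ge d\ge c/2$.

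(e) The patterns with $\delta=0$ and $d=\theta c$ satisfy
$$h_\pi+\alpha\mu_\pi\ge\frac\alpha4\left(1-\frac{\alpha}{\frac23(3\theta-1)(1-\theta)+\alpha(1+\theta^2)}\right).$$
This is at least $\ell(\alpha)$ if we take $\theta=5/7$ for $\alpha=7/48$ and $\theta=3/4$ otherwise. Follow these patterns from $c=0$ until $b=0$, and then decrease $a$ to $2/5$. On the last stretch $h_\pi+\alpha\mu_\pi$ is concave in $a$, and its final value $\frac1{50}+\frac2{25}\alpha$ exceeds $\ell(\alpha)$.

(f) Let $0<t\le0.13$ and let $\pi$ be optimal. By (a), $t_\pi=t$. For fixed $a$ and $t_\pi$, the value $h_\pi$ is strictly convex in $b$, so $\delta\in\{0,bc\}$.

Suppose that $\delta=bc$. Then $c>a$. Raise $c$ in (\ref{EQ:U}) to $\sqrt{0.26+\sigma^2/2}$, which is at least $0.505+0.097\sigma$. We get
$$h_\pi+\frac{0.13-t}3\le\frac{0.26-\sigma^2}3-\frac{(1-\sigma)(0.505+0.097\sigma)}6<0.0062 .$$
But (e) gives $h_\pi+(0.13-t)/5>0.0067$, a contradiction.

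So $\delta=0$ and $b>0$. In the variables $(c,d)$ we have $\nabla h_\pi=\nu\nabla t_\pi$ for some $\nu\ge0$, and $\nu\le1/3$ because $\delta$ may be increased. With $\theta=d/c$, these equations give
$$\nu=2-\frac4{3\theta}=\frac{4h_\pi}{4t-c},\qquad c=\frac{3\theta-2}{2\theta^2+2\theta-2}.$$
Thus $2/3\le\theta\le4/5$. If $\theta>3/4$, then $2/5<c\le5/11$ and $4t\ge2c-1.64c^2>0.52$, which is false. So $\theta\le3/4$ and $c\le2/5$, whence
$$\frac\nu\beta-1=\frac1{1-c(1+\theta^2)}\le\min\left\{\frac83,\frac1{2\mu}\right\}.$$
(The second bound is equivalent to $2\theta^2c+(1+\theta^2)c^2\le1$.) Scaling down $(c,d)$ shows that the lower right derivative of $H$ at $\mu$ is at least $-\nu$. As this holds throughout $[0.12,1/4)$ and $H$ is continuous, (f) follows.
\end{proof}

The next two lemmas bound $W$ on vectors supported on a clique.

\begin{lem}\label{LEM:poly}
Let $\psi$ be a multilinear polynomial of degree at most $2$ with $\psi(0)=0$ and $\psi\le1$ on $[0,1]^n$. If $p\in[0,1]^n$ and $\sum p_i=r$ is a positive integer, then $\psi(p)\le(r+|p|^2)/(r+1)$, where $|p|^2=\sum p_i^2$.
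\end{lem}
\begin{proof}
We use induction on $r$. Let $e_i$ be the unit vectors and $l_i=\psi(e_i)\le1$. For $r=1$,
$$\psi(p)=\sum_ip_i^2l_i+\sum_{i<j}p_ip_j\psi(e_i+e_j)\le\frac{1+|p|^2}2 .$$
Let $r\ge2$, let $p$ maximize $\Phi(p)=\psi(p)-|p|^2/(r+1)$ subject to $\sum p_i=r$, and suppose that $\Phi(p)>r/(r+1)$. Then $p^*=\max p_i<1$.

Suppose first that $l_i<1/(r+1)$ whenever $p_i>0$. Then the quadratic part $\psi_2$ of $\psi$ has $\psi_2(p)>|p|^2/(r+1)$. From $\psi(p/p^*)\le1$ we get $\psi(p)\le p^*-(1/p^*-1)\psi_2(p)$. Hence $\Phi(p)\le p^*-|p|^2/((r+1)p^*)<r/(r+1)$, a contradiction.

So some $i$ has $p_i>0$ and $l_i\ge1/(r+1)$. Put $s=(1-p_i)/(r-p_i)\le1/r$ and $p'=p+s(re_i-p)$, so that $p'_i=1$. The derivative of $\Phi$ at $p$ along this line vanishes, and therefore
$$\Phi(p')=(1-s^2)\Phi(p)+s^2\left(rl_i-\frac{r^2}{r+1}\right).$$
With the $i$th variable fixed at $1$, the polynomial $\psi-l_i$ vanishes at $0$ and is at most $1-l_i$. By induction and $(1-l_i)/r\le1/(r+1)$, we have $\Phi(p')\le1-\frac{1-l_i}r-\frac1{r+1}$. Hence
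$$(1-s^2)\Phi(p)\le1-\frac1r+(1-r^2s^2)\left(\frac{l_i}r-\frac1{r+1}\right)\le(1-s^2)\frac r{r+1},$$
again a contradiction.
\end{proof}

\begin{lem}\label{LEM:clique}
Let $w$ be admissible, and let $y$ be a probability vector supported on a clique, with largest entry $a$. Then $W(y)\le a^2$. If $a\le1/3$, then $W(y)\le g(a)+\frac23(N(y)-a^2/2)$.
\end{lem}
\begin{proof}
Let $y_0=a$ and let $\tilde y$ consist of the other entries. Put $c=1-a$, $b=\max\tilde y_i$ and $Q=|\tilde y|^2=2N(y)-a^2$. The polynomial $\psi(p)=\sum w(0i)p_i+\sum_{i<j}w(ij)p_ip_j$ is at most $1$ on the unit cube. The function $\chi(s)=s^2\psi(\tilde y/s)$ is affine, $\chi(a)=W(y)$, and $\chi(s)\le s^2$ for $s\ge b$. This proves the first statement.

Choose $k\ge3$ with $c/k\le a\le c/(k-1)$. It suffices to prove
$$\chi(s)\le\frac{2sc}{k+1}-\frac{c^2}{k(k+1)}+\frac Qk$$
at $s=c/(k-1)$ and at $s=\max\{b,c/k\}$. At $c/(k-1)$ and $c/k$ this follows from Lemma~\ref{LEM:poly}. At $s=b>c/k$ the right side is at least $b^2$.
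\end{proof}

Given positive reals $y_i$, a {\em packing} is a nonnegative weighting of the triples of indices in which the triples containing $\{i,j\}$ have total weight at most $y_iy_j$. We write $\kappa_iy_i$ for the total weight of the triples containing $i$.

\begin{lem}\label{LEM:pack}
Let $0<y_i\le\sigma$ and $0\le\rho^0_i\le\rho^1_i\le1$, with $\sum\rho_i^1y_i\ge2\sigma$. Then there are $\rho_i\in[\rho_i^0,\rho_i^1]$ with $\xi=2\sigma/\sum\rho_iy_i\le1$, and a packing such that
$$\rho_i^1(\sigma-y_i)\le\kappa_i\le\rho_i(\sigma-\xi\rho_iy_i/2)\qquad\mbox{for all }i.$$
If $\xi<1$, the left inequality is an equality whenever $\rho_i>\rho_i^0$.
\end{lem}
\begin{proof}
We may assume that all $y_i<\sigma$. Otherwise multiply them by $1-s$, add an index with $y_i=2\sigma s$ and $\rho_i^0=\rho_i^1=1$, and take a limit as $s\to0$.

Let $\mathcal K$ be the polytope of all $\rho$ in the given box with $\sum\rho_iy_i\ge2\sigma$. For $\rho\in\mathcal K$ put $p_i=\rho_iy_i$, $R=\sum p_i$, $u_i=p_i/(R-2p_i)$ and $U=\sum p_iu_i$. Give the triple $ijk$ the weight
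$$\xi\,p_ip_jp_k\,\frac{1+u_i+u_j+u_k}{R+U}.$$
The pair $ij$ receives $\xi p_ip_j\bigl(1-\frac{p_iu_j+p_ju_i}{R+U}\bigr)$, so this is a packing. Summing over $j$ gives $2\kappa_i=\xi\rho_i(R-p_i-\vartheta_i)$, where
$$0\le\vartheta_i=\frac{p_iU+u_i(\sum_{j\ne i}p_j^2-p_i^2)}{R+U}\le p_i$$
because $\sum_{j\ne i}p_j^2\le(R-p_i)^2$. Hence $\rho_i(\sigma-y_i)\le\kappa_i\le\rho_i(\sigma-\xi p_i/2)$.

The $\kappa_i$ depend continuously on $\rho$. Let $\Theta(\rho)$ be the vector with entries $y_i(\kappa_i-\rho_i^1(\sigma-y_i))$. By Brouwer's theorem, some $\rho\in\mathcal K$ is the nearest point of $\mathcal K$ to $\rho-\Theta(\rho)$. This $\rho$ minimizes the linear function $\rho'\mapsto\Theta(\rho)\cdot\rho'$ on $\mathcal K$. A negative $\Theta_i$ would force $\rho_i=\rho_i^1$, contrary to the lower bound on $\kappa_i$. If $\xi<1$, a positive $\Theta_i$ forces $\rho_i=\rho_i^0$.
\end{proof}

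\section{Proof of Theorem~\ref{THM:Main}}

For the lower bound, note that $\cp(G)\ge\sum_ew(e)$ for every admissible $w$. Given a pattern, take independent sets $A,B$ and a clique $C$ of sizes about $an,bn,cn$. Join the three sets completely, and delete about $\delta n^2$ edges between $B$ and $C$. The weights $1,\frac23,-\frac23,-\frac13$ on the edges of types $AB,AC,BC,CC$ are admissible. There are $(\frac12-\mu_\pi+o(1))n^2$ edges, of total weight $(\mu_\pi+h_\pi+o(1))n^2$. If $B=\emptyset$, the weights $\frac2{k+1}$ on $AC$ and $-\frac2{k(k+1)}$ on $CC$ are also admissible, and they give $g(a)$. By Lemma~\ref{LEM:H}(a), we thus realize $F(\mu)$ at edge density $\frac12-\mu$ for every $\mu>0$. Deleting an edge loses weight at most $1$, so the lower bound follows from the continuity of $F$.

For the upper bound, by Lemma~\ref{LEM:frac} it suffices to prove that
$$\phi(G,x)\le F(N(x))$$
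for every graph $G$ and probability vector $x$. In outline, we show that an extremal counterexample has a heavy vertex adjacent to all others. We then combine the remaining edges with the edges at this vertex.

Suppose that there is a counterexample, with clique number $\omega$. If weight is redistributed within an independent set, then $W$ and $N$ change linearly. So, given three independent vertices, we can empty one of them while keeping $N$ fixed and not decreasing $W$. By Ramsey's theorem and compactness, $\phi(G,x)-F(N(x))$ therefore attains a maximum $E>0$ over all graphs with clique number at most $\omega$.

Choose a maximizer $(G,x)$ with the fewest vertices, and an optimal $w$. Then all $x_u>0$, and $G$ has no three independent vertices. Put
$$\mu=N(x),\qquad \nd(v)=\sum_{u\not\sim v}x_u,\qquad \tau(d)=-\sum_vd_v\nd(v).$$
Since $W(x)\le\frac12-\mu$, we have $\mu<1/4$. By minimality, distinct non-adjacent vertices have different values of $\nd$. A {\em move} is a vector with sum $0$.

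In Claims~\ref{C:var}--\ref{C:univ} we assume that $G$ is not complete.

\begin{claim}\label{C:var}
There is a real $\lambda$ with the following properties. Put $L=W-\lambda N$. Let $M_{uv}=w(uv)+\lambda$ if $u\sim v$ and $M_{uv}=0$ otherwise, and let $\ip y{y'}=\sum_{u,v}M_{uv}y_uy'_v$.
\begin{enumerate}
\item[(i)] $\ip ux=2L(x)+\lambda$ for all $u$. So $L(x+d)=L(x)+\frac12\ip dd$ for every move $d$.
\item[(ii)] $\ip dd\le0$ for every move $d$ with $\tau(d)=0$.
\item[(iii)] $\mu$ is a local minimizer of $\mu'\mapsto F(\mu')-\lambda\mu'$.
\item[(iv)] $M_{uv}\ge0$ for all $u,v$.
\item[(v)] If $u,u'$ are distinct non-neighbors of $v$, then $M_{uu'}>0$, and $\nd(u)-\nd(v)$ and $\nd(u')-\nd(v)$ have the same sign.
\end{enumerate}
\end{claim}
\begin{proof}
The vector $x$ maximizes $W$ among probability vectors with $N=\mu$. The two constraints are independent because $\nd$ is not constant. So (i) and (ii) are the first and second order Lagrange conditions. Moving weight between two non-adjacent vertices keeps $L$ fixed and changes $N$ in either direction, which gives (iii).

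Suppose that $M_{uv}<0$. Split off from $u$ a non-adjacent twin of small weight $s$, and delete its edge to $v$. This raises $L$ by $|M_{uv}|x_vs$. A move of size $O(s)$ restores $N$ at a cost of $O(s^2)$, contradicting maximality. This proves (iv).

If $M_{uu'}=0$ in (v), then $L$ is constant on the triangle of redistributions among $u,u',v$. The line through $x$ in direction $u-v$ meets the boundary of this triangle at a point with $N>\mu$ and at a point with $N<\mu$. So $N=\mu$ somewhere on the boundary, contradicting minimality. For the signs, apply (ii) to $\tau(u'-v)(u-v)-\tau(u-v)(u'-v)$.
\end{proof}

Put $\eps=1-\lambda$, so that $L=h+\eps N$. By (iii), (\ref{EQ:slope}) and Lemma~\ref{LEM:H}, we are in one of two situations. In each we define $\Lambda$ and put $\eta=\Lambda-\lambda$.
\begin{itemize}
\item {\em Corner $j$:} $\mu=1/(2j^2)$ for an integer $j\ge3$. Put $\Lambda=2-2/j$. Then $F(\mu)=\Lambda\mu$, $0\le\eta\le2/(j+1)$, and $L(x)>\eta\mu$.
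\item {\em Middle range:} $2/25\le\mu<1/4$. Put $\beta=\beta(\mu)$, $t=1/4-\mu$ and $\Lambda=1-\beta$. Then $\beta\le\eps\le17/42$ and $\eta=\eps-\beta$. By Lemma~\ref{LEM:H}(e), $L(x)>\eps/8$ and $\beta t\ge\frac15(t-\frac5{52})$.
\end{itemize}
In both situations
\begin{equation}\label{EQ:chord}
F(\mu')-F(\mu)\le\Lambda(\mu'-\mu)\qquad\mbox{for all }\mu'\ge\mu .
\end{equation}
Since $M_{uv}\le1+\lambda$, (i) also gives
\begin{equation}\label{EQ:deg}
\nd(v)\le\frac{1-2L(x)}{1+\lambda}\qquad\mbox{for all }v.
\end{equation}

Call a vertex {\em universal} if it has no non-neighbor. By (v), any other vertex is either {\em high}, meaning that all its non-neighbors have larger $\nd$, or {\em low}, meaning that they all have smaller $\nd$. Every non-edge joins a high vertex to a low one. A low vertex $v$ has at least two non-neighbors, since a single non-neighbor $z$ would have $\nd(z)\ge\nd(v)$. Write $Z_v$ for the set of non-neighbors of $v$.

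For a move with $\tau(d)>0$ put $\Psi(d)=\ip dd/\tau(d)$. Call $d$ {\em forward} if $\tau(d)>0$ and $\Psi(d)\ge0$, and {\em strictly forward} if in addition $\Psi(d)>0$. If $v$ is low and $z\in Z_v$, then $z-v$ is forward.

\begin{claim}\label{C:fwd}
If $\tau(d),\tau(d')>0$, then $\Psi(d+d')\ge\Psi(d)+\Psi(d')$. If $d,d'$ are forward, then $\ip d{d'}\ge0$, with strict inequality if one of them is strictly forward. For a probability vector $y$,
\begin{equation}\label{EQ:transfer}
h(x)+\alpha\mu\le h(y)+\alpha N(y)
\end{equation}
holds if $y-x$ is forward and $\alpha\le\eps$, and also if $x-y$ is forward and $\alpha\ge\eps$.
\end{claim}
\begin{proof}
The first two statements follow from (ii) applied to $\tau(d')d-\tau(d)d'$. Let $d=y-x$ be strictly forward. On the segment $(x,y]$ we have $L>L(x)$, so $N\ne\mu$ by maximality. As $N$ initially decreases, $N(y)<\mu$. Strictly forward moves exist by (v). Mixing with a small one shows that $L(y)\ge L(x)$ and $N(y)\le\mu$ for every forward $d$. In the same way, $L(y)\ge L(x)$ and $N(y)\ge\mu$ if $x-y$ is forward.
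\end{proof}

Let $\mathcal P$ be the set of probability vectors $y$ that vanish on the low vertices and have $y-x$ forward. It is convex, and its members are supported on a clique. It contains every {\em push}, that is, every vector obtained from $x$ by distributing the weight of each low vertex among its non-neighbors. A push satisfies $y_u\le\nd(u)$ for all $u$.

\begin{claim}\label{C:apex}
Some vertex $o$ is the unique heaviest vertex of every $y\in\mathcal P$. Put $a=x_o$. Then $\nd(z)<a$ for every $z\ne o$ that is not low. Moreover:
\begin{enumerate}
\item[(i)] in the middle range, if some $y\in\mathcal P$ has $y_o\le1/3$, then $\eps<1/5$;
\item[(ii)] at corner $3$, if $\eta\ge1/4$, then $a>(3+2\eta)/(15-6\eta)$.
\end{enumerate}
\end{claim}
\begin{proof}
Put $L^*=W-\Lambda N$. Then $L^*(x)>0$ at a corner, and $L^*(x)>\beta/4$ in the middle range. Suppose that a probability vector $y$ is supported on a clique and its two largest entries both equal $s$. Lemma~\ref{LEM:clique} gives
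\begin{equation}\label{EQ:tie}
L^*(y)\le(1-\Lambda)s^2<L^*(x).
\end{equation}
By (\ref{EQ:transfer}), $y\notin\mathcal P$. As $\mathcal P$ is connected, $o$ exists. For each $z\ne o$ that is not low, some push has $y_o=a$ and $y_z=\nd(z)$. So $\nd(z)<a$.

(i) Lemma~\ref{LEM:clique} and (\ref{EQ:slope}) give $h(y)+N(y)/5\le g(1/3)-2/45<\ell(1/5)$. If $\eps\ge1/5$, this contradicts (\ref{EQ:transfer}) and Lemma~\ref{LEM:H}(e).

(ii) Here $a\le1/3$ and $5/6\le\lambda\le13/12$. A push with $y_o=a$ gives $g(a)-\lambda a^2/2-\eta/18>0$. This expression is increasing for $a\le1/4$, and on $[1/4,1/3]$ it equals
$$(1-3a)\left(\frac{5a-1}{12}-\frac{\eta(1+3a)}{18}\right).$$
It is negative at $a=1/4$, and (ii) follows.
\end{proof}

For a vertex set $S$, let $e(S)$ and $M(S)$ be the sums of $x_ux_{u'}$ and of $M_{uu'}x_ux_{u'}$ over the edges inside $S$. Let $v$ be low, and let $y$ arise from $x$ by moving all weight of $Z_v$ to $v$. Then
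\begin{equation}\label{EQ:merge}
L(y)=L(x)+M(Z_v),\qquad 0\le N(y)-\mu\le e(Z_v).
\end{equation}
By maximality and (\ref{EQ:chord}), it follows that
\begin{equation}\label{EQ:light}
M(Z_v)\le\eta\,e(Z_v).
\end{equation}

\begin{claim}\label{C:star}
Let $v$ be low, $Z'=Z_v\setminus\{o\}$ and $\zeta=\min\{a,x_v+x(Z')\}$. If $M(Z')\le\eta'e(Z')$ with $\eta'\ge0$, then
\begin{equation}\label{EQ:star}
2L(x)\le(2-\lambda)a^2-(\lambda-\eta')\zeta^2 .
\end{equation}
If the hypothesis holds with $\eta'=\eta$, then $\zeta<a$ at a corner with $\lambda\ge1$, and also in the middle range when $a\le1/3$.
\end{claim}
\begin{proof}
Take a push $y$ with $y_o=a$ that spreads $x_v$ over $Z'$ proportionally to $x$. Write $y=y'+p$ with $y'\ge0$, where $p$ has sum $\zeta$ and is proportional to the restriction of $x$ to $Z'$. Then $\ip pp\le\eta'\zeta^2$.

Let $z\in Z'$ maximize $\ip z{y'}$, and move $p$ along the segment to $\zeta z$. Since $M\ge0$, we have $L\ge L(x)-\eta'\zeta^2/2$ throughout. At some moment the largest entry outside $o$ lies in $[\zeta,a]$. There $W\le a^2$ and $N\ge(a^2+\zeta^2)/2$, which gives (\ref{EQ:star}).

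Suppose that $\zeta=a$ and $\eta'=\eta$. At a corner with $\lambda\ge1$ we get $2\eta\mu<\eta a^2$, which is false. In the middle range with $a\le1/3$ we get $\beta t+\eps\mu<(3\eps-\beta)/18$, that is,
$$\beta(t+\tfrac1{18})<\eps(t-\tfrac1{12}).$$
For $t<0.13$ this contradicts $\eps\le\frac{11}3\beta$, which holds by Lemma~\ref{LEM:H}(f). For $t\ge0.13$ it contradicts $\eps<1/5$ and $\beta t\ge\frac15(t-\frac5{52})$.
\end{proof}

\begin{claim}\label{C:univ}
The vertex $o$ is universal.
\end{claim}
\begin{proof}
Suppose that $o\in Z_v$ for a low vertex $v$, and put $Z'=Z_v\setminus\{o\}$. Let $\theta=0$ if $M(Z')>\eta e(Z')$, and $\theta=x(Z')/a$ otherwise. By (\ref{EQ:light}), some $z\in Z'$ has $M_{oz}\le\eta(1+\theta/2)$.

Start from a push with entries $a$ at $o$ and $\nd(z)$ at $z$. Move weight from $o$ to $z$ until the two largest entries are equal. Let $y$ be the result and $r$ the amount moved. Then $2r\le a-\nd(z)\le\tau(z-o)$, and the largest entry of $y$ is $s=a-r\ge a/2$. We have $\Psi(r(z-o))\ge-M_{oz}$, so $\Psi(y-x)\ge-M_{oz}$ by Claim~\ref{C:fwd}. Also $\sum_uy_u(\nd(u)-y_u)\ge r(y_o-y_z)\ge0$, and hence
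$$0<\tau(y-x)=2\mu-\sum_uy_u\nd(u)\le2(\mu-N(y)).$$
It follows that $L(y)\ge L(x)-M_{oz}(\mu-N(y))$. Together with (\ref{EQ:tie}) and $N(y)\ge s^2$, this gives
\begin{equation}\label{EQ:key}
0<L^*(x)-(1-\Lambda)s^2\le\tfrac12\eta\theta(\mu-s^2).
\end{equation}
In particular $\theta>0$, so Claim~\ref{C:star} applies with $\eta'=\eta$.

{\em Middle range.} If $a\le1/3$, then $\theta<1$ by Claim~\ref{C:star}. If $a>1/3$, then (\ref{EQ:deg}) gives $\nd(v)\le151/268$, so $\theta<0.7$. By (\ref{EQ:key}),
$$2\beta<\eta\theta\,\frac{\mu-s^2}{1/4-s^2}\le4\eta\mu .$$
For $t<0.13$ this contradicts Lemma~\ref{LEM:H}(f). So $\mu\le0.12$ and $\beta>0.052$. Then $\eta>1/5$, so $a>1/3$ by Claim~\ref{C:apex}(i), and $s>1/6$. The middle expression is now at most $0.353\cdot0.7\cdot0.415<2\beta$, a contradiction.

{\em Corner $j$.} Here (\ref{EQ:key}) gives
\begin{equation}\label{EQ:corner}
\eta\theta\left(\frac\mu{a^2}-\frac14\right)>\frac12-\frac1j\ge\frac16 .
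\end{equation}
Suppose that $j\ge4$, or that $j=3$ and $\eta\le1/4$. Then $\lambda\ge1$, so $\theta a\le\zeta<a$. By (\ref{EQ:star}), the left side of (\ref{EQ:corner}) is at most
$$\theta\left(\frac1j+\frac\eta4-\Bigl(1-\frac1j-\eta\Bigr)\theta^2\right).$$
This is at most $\frac7{20}\theta(1-\theta^2)$ for $j\ge4$, and at most $\theta(\frac{19}{48}-\frac5{12}\theta^2)$ for $j=3$. Both are less than $0.15$.

So $j=3$ and $1/4\le\eta\le1/2$. By (\ref{EQ:deg}) and Claim~\ref{C:apex}(ii), $\nd(v)<3/(7-3\eta)\le2a$, so $\theta\le1$. Claim~\ref{C:apex}(ii) also gives $a^2\ge2\eta/(6+9\eta)$, because $18-99\eta+164\eta^2-12\eta^3>0$ on this interval. This contradicts (\ref{EQ:corner}).
\end{proof}

From now on $G$ may be complete. In that event we let $o$ be a heaviest vertex and put $a=x_o$ and $\eps=0$. Every use of (\ref{EQ:transfer}) will then have $y=x$.

\begin{case}$a\le1/3$.\end{case}

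We first show that $\nd(v)<a$ for every low $v$. By (\ref{EQ:light}) and Claim~\ref{C:star}, only corner $3$ with $0<\eps\le1/6$ needs attention. Suppose there that $\nd(v)\ge a$. Then (\ref{EQ:star}) gives $a^2>\eta/(27\eta-6)$. Using this for $\eta\le0.385$, and Claim~\ref{C:apex}(ii) otherwise, we get $a^2>11/126$.

The vector $y$ in (\ref{EQ:merge}) has $N(y)\ge a^2$. So $h(y)\le1/54+E=h(x)$ by Lemma~\ref{LEM:H}(c), and (\ref{EQ:merge}) gives $M(Z_v)\le\eps\,e(Z_v)$. Now (\ref{EQ:star}) with $\eta'=\eps$ yields $L(x)\le\eps/6$. But $L(x)>1/54+\eps/18\ge\eps/6$, a contradiction.

Move the weight of each high vertex to one of its non-neighbors. The result is supported on a clique and has largest entry $a$. Since $\eps<1/3$, Lemma~\ref{LEM:clique} and (\ref{EQ:transfer}) give
$$h(x)+\mu/3\le g(a)-a^2/3\le H(\mu)+\mu/3 .$$
The last step uses (\ref{EQ:slope}) if $\mu\le2/25$. Otherwise it uses $g(a)-a^2/3\le1/27<\ell(1/5)+2\mu/15$. This contradicts $E>0$.

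\begin{case}$a>1/3$.\end{case}

Now $G$ is complete or we are in the middle range. Put $\sigma=1-2a$ and $q_u=1-w(ou)$. For each edge $uu'$ of $G-o$, put $s_{uu'}=q_u+q_{u'}-1-w(uu')$. The cliques through $o$ give $q\ge0$, $s\ge0$, and
\begin{equation}\label{EQ:K4}
s_{ij}+s_{ik}+s_{jk}\ge q_i+q_j+q_k-1\qquad\mbox{for each triangle $ijk$ of }G-o.
\end{equation}
Direct substitution gives
\begin{equation}\label{EQ:ident}
h(x)=-\frac{\sigma^2}2+\sum_{u\ne o}x_uq_u(\sigma-\nd(u))-\sum_{uu'\in E(G-o)}s_{uu'}x_ux_{u'} .
\end{equation}
As $h(x)>0$, we have $\sigma>0$. The same identity holds for any probability vector with entry $a$ at $o$, if $\nd$ is computed from that vector. When $G$ is not complete, each edge of $G-o$ also satisfies
\begin{equation}\label{EQ:Mq}
0\le M_{uu'}=q_u+q_{u'}-\eps-s_{uu'}.
\end{equation}

Suppose for the moment that $v$ is low and $q_v=0$. Put $D_u=1+\lambda-M_{uo}-M_{uv}$. Then $D_o=D_v=0$, $D_u=q_u$ on $Z_v$, and $D_u=\eps+s_{uv}$ elsewhere. We have
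$$\Delta:=\sum_ux_uD_u=\eps-4L(x),$$
and $\Delta>0$ by (\ref{EQ:Mq}) for two vertices of $Z_v$. The move $P=2x-o-v$ satisfies $\ip Pd=\sum d_uD_u$ for every move $d$, and so $\ip PP=2\Delta$. Since $N(x-P/2)=1/4>\mu$, the move $-P$ is not forward. Hence $P$ is strictly forward. By Claim~\ref{C:fwd},
\begin{equation}\label{EQ:D}
\sum_ud_uD_u>0\qquad\mbox{for every forward }d.
\end{equation}

\begin{claim}\label{C:one}
At most one vertex $v\ne o$ has $\nd(v)>\sigma$, and such a vertex has $q_v=0$.
\end{claim}
\begin{proof}
Consider an optimal weighting of the cliques. If $q_v>0$, then by complementary slackness the clique $\{o,v\}$ has weight $0$. Every other clique containing $ov$ uses an edge of $G-o$ at $v$. Thus $a\le1-a-\nd(v)$, that is, $\nd(v)\le\sigma$.

Suppose that $v,v'\ne o$ both have $\nd>\sigma$. If they are adjacent, then $w(vv')\le-1$. Deleting this edge increases $N$ without decreasing $h$, which contradicts Lemma~\ref{LEM:H}(a). (If $G$ is complete, then $\mu\ge(a^2+\sigma^2)/2\ge1/10$, so that lemma applies.) If they are not adjacent and $v$ is the low one, then $d=v'-v$ violates (\ref{EQ:D}).
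\end{proof}

Let $v$ be this vertex if it exists; it is universal or low. Put $b=x_v$ and $Z=Z_v$, or $b=0$ and $Z=\emptyset$ if there is no such vertex. Let $C$ be the set of vertices other than $o$ and $v$, and put
$$c=x(C),\qquad h_0=\frac{\sigma c}3-\frac{\sigma^2}2,\qquad \mu_0=\frac{a^2+b^2}2 .$$

Obtain $y^+$ from $x$ by moving the weight of each low vertex of $C$ to one of its non-neighbors. Obtain $y^-$ from $x$ by moving the weight of each high vertex to a low non-neighbor in $C$, whenever it has one. Each of $y^+-x$ and $x-y^-$ is forward or zero.

For $y=y^\pm$, let $i$ range over the support of $y$ in $C$, which is a clique. Put $Q=\sum y_i^2$. Put $r_i=\sigma-y_i-b$ for $i\in Z$, and $r_i=\sigma-y_i$ otherwise. By Claim~\ref{C:one}, $r_i\ge0$. For every packing, (\ref{EQ:K4}) and (\ref{EQ:ident}) give
\begin{equation}\label{EQ:pack}
h(y)\le-\frac{\sigma^2}2+\sum_iy_i\left(\frac{\kappa_i}3-q_i(\kappa_i-r_i)\right)-b\sum_{i\notin Z}y_is_{vi},
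\end{equation}
where the last sum is omitted if $v$ does not exist. Unless stated otherwise, we apply Lemma~\ref{LEM:pack} with $\rho^0=0$.

\begin{claim}\label{C:low}
We have $\mu\ge2/25$, and $v$ is low if it exists.
\end{claim}
\begin{proof}
Suppose first that $Z=\emptyset$ and $c\ge2\sigma$, as is the case when $v$ does not exist. Lemma~\ref{LEM:pack} with $\rho^1=1$ gives $r_i\le\kappa_i\le\sigma-y_i/2$. So $h(y)\le h_0-Q/6$ for both $y^+$ and $y^-$. By (\ref{EQ:transfer}),
$$h(x)\le h_0-(\mu-\mu_0)/3 .$$
If $\mu<2/25$, then $v$ does not exist and (\ref{EQ:slope}) gives $h(x)\le H(\mu)$. If $v$ is universal, then $\mu-\mu_0\le\sigma c/2\le bc$, and the pattern $(a,b,c,\mu-\mu_0)$ gives the same contradiction.

It remains to treat a universal $v$ with $c<2\sigma$. Put $x'=x-b(o+v)\ge0$ and $S=1-2b$, so that $a-b<S/3$. The triangles through $ov$ give $W(x)\le W(x')+ab$, while $\mu=N(x')+ab$. Let $\pi=(a',b',c',\delta')$ be given by Lemma~\ref{LEM:H}(d) for $N(x')/S^2$. By maximality, $h(x)\le h(x')\le S^2(h_\pi+E)$.

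The pattern $\pi'=(Sa'+b,Sb'+b,Sc',S^2\delta')$ has $h_{\pi'}=S^2h_\pi$ and
$$\mu_{\pi'}=S^2\mu_\pi+bS(1-c')+b^2\ge N(x')+ab=\mu .$$
Thus $E\le S^2E$, which is impossible.
\end{proof}

In particular, $b<\sigma$ and $c>a$.

\begin{claim}\label{C:gamma}
Suppose that $v$ exists, and put $\gamma=\Delta/\eps-a$. Then $\gamma\ge0$ and $\eps>7/48$, and $y^+$ has $Q\ge(\sigma-b)^2-\gamma$.
\end{claim}
\begin{proof}
For $u\in C$ we have $M_{vu}=q_u-D_u$. For $z\in Z$, (\ref{EQ:Mq}) therefore gives
$$0=\ip{z-v}x\le-aq_z+(q_z-\eps)(1-a-\nd(z))+\Delta .$$
With $\varphi_z=1-q_z/\eps$, this reads $\gamma\ge\varphi_z(\sigma-\nd(z))$. Let $Z_1=\{z\in Z:\varphi_z>0\}$. The definition of $\Delta$ gives $\gamma\ge\sigma-b-\sum_{Z_1}x_z\varphi_z$. So $\gamma\ge0$, whether or not $Z_1$ is empty. Hence $L(x)\le\eps(1-a)/4\le\eps/6$, and Lemma~\ref{LEM:H}(e) gives $\eps>7/48$.

By (\ref{EQ:D}), a vertex $z\in Z_1$ has no non-neighbor besides $v$. Hence $\varphi_z(\sigma-b)\le\gamma+x_z$. Multiplying by $x_z$ and summing, we get
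$$(\sigma-b)^2\le\gamma(\sigma-b+c)+\sum_{Z_1}x_z^2\le\gamma+Q.$$
\end{proof}

For $0\le b'\le b$, let $\rho^{[b']}_i=1-b'/(\sigma-y_i)$ for $i\in Z$, and $\rho^{[b']}_i=1$ otherwise. Put
$$J_\alpha=\frac{\sigma^2}6+\alpha\left(\frac{a^2}2+\sigma(3a-1)\right)=\frac{\sigma^2}6+\frac\alpha8(1+2\sigma-11\sigma^2).$$
Maximizing over $\sigma$ gives $J_{1/5}\le\ell(1/5)$ and $J_{2/9}\le\ell(2/9)$.

\begin{claim}\label{C:J}
Let $y=y^\pm$ and $0\le\alpha\le1/3$. Suppose that Lemma~\ref{LEM:pack} with $\rho^1=\rho^{[b']}$ gives $\xi=1$. If $b'<b$, suppose also that $y=y^+$ and $\alpha\le\eps$. Then
$$h(y)+\alpha N(y)\le J_\alpha-\frac\alpha2b^2-\frac\alpha2(1-3\alpha)Q .$$
\end{claim}
\begin{proof}
Put $z=y(Z)$. We have $\kappa_i\ge r_i$ for all $i$, and $\kappa_i\ge r_i+b-b'$ on $Z$. If $b'<b$, then (\ref{EQ:D}) and Claim~\ref{C:gamma} give
$$\sum_{i\in Z}y_iq_i+\sum_{i\notin Z}y_is_{vi}\ge\Delta-\eps(c-z)\ge\eps(z+b-\sigma)\ge\alpha(z+b-\sigma).$$
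So in all cases (\ref{EQ:pack}) yields
$$h(y)\le\frac{\sigma^2}6-\frac16\sum_i\rho_i^2y_i^2-\alpha(b-b')(z+b-\sigma).$$
Also $N(y)=\mu_0+bz+Q/2$, and $\rho\le\rho^{[b']}$ implies $b'z\le\sigma(c-2\sigma)-\sum(1-\rho_i)y_i^2$. Therefore
$$h(y)+\alpha N(y)\le J_\alpha-\frac\alpha2b^2-\sum_iy_i^2\left(\frac{\rho_i^2}6-\alpha\rho_i+\frac\alpha2\right).$$
The last bracket is at least $\frac\alpha2(1-3\alpha)$.
\end{proof}

We shall use Lemma~\ref{LEM:H}(e) in the following form. If $U$ is a convex function with $U\le\ell$ at two of the four values, and $\eps$ lies between them, then
\begin{equation}\label{EQ:interp}
L(x)=h(x)+\eps\mu>U(\eps).
\end{equation}
We finish the proof by considering three possibilities.

\medskip
\textbf{(I).} $c<2\sigma$. Then $v$ exists. Put $y'=(y^+-b(o+v))/(1-2b)$. Since $y'-x=(y^+-x+bP)/(1-2b)$, we have $y'\in\mathcal P$ and $L(y')\ge L(x)+b^2\Delta$. Also $y'_o<1/3$, so $7/48<\eps<1/5$.

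By (\ref{EQ:slope}), the function $g(s)-\lambda s^2/2$ increases for $s\le1/4$. On $[1/4,1/3]$ it is a quadratic with leading coefficient below $-0.98$ and slope at least $-1/144$. So it exceeds its value at $1/3$ by less than $2\cdot10^{-5}$. By Lemma~\ref{LEM:clique},
$$L(x)+b^2\Delta\le\frac1{54}+\frac\eps{18}+2\cdot10^{-5}-\frac12\left(\frac13-\eps\right)Q .$$
Both $\Delta$ and $\frac12(\frac13-\eps)$ are at least $\eps/3$, and $b^2+Q\ge\sigma^2/2-\gamma$ by Claim~\ref{C:gamma}. Substituting $\eps\gamma=\eps(1+\sigma)/2-4L(x)$ and using $\sigma\le1/3$, we get
$$L(x)\le\frac1{126}+\frac\eps9+10^{-5}.$$
This contradicts (\ref{EQ:interp}) for the values $7/48$ and $1/5$.

\medskip
\textbf{(II).} $c\ge2\sigma$, but $\sum\rho_i^{[b]}y_i<2\sigma$ for $y=y^+$. Then $v$ exists, and some $b'<b$ has $\sum\rho_i^{[b']}y_i=2\sigma$. So Claim~\ref{C:J} applies. If $\eps\ge1/5$, it gives $h(x)+\mu/5\le J_{1/5}$ by (\ref{EQ:transfer}), a contradiction.

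Otherwise take $\alpha=\eps$. Claims~\ref{C:gamma} and~\ref{C:J} give
$$L(x)\le J_\eps-\eps\left(\frac{b^2}2+\frac{(\sigma-b)^2-\gamma}5\right)\le J_\eps-\frac{\eps\sigma^2}7+\frac{\eps\gamma}5 .$$
Substituting for $\gamma$ as before, we obtain
$$L(x)\le\frac59\left(\frac{\sigma^2}6+\eps\Bigl(\frac9{40}+\frac7{20}\sigma-\frac{85}{56}\sigma^2\Bigr)\right).$$
For $\sigma\le1/3$, the right side is at most $7/288$ when $\eps=7/48$, and less than $0.03$ when $\eps=1/5$. This contradicts (\ref{EQ:interp}).

\medskip
\textbf{(III).} $\sum\rho_i^{[b]}y_i\ge2\sigma$ for $y=y^+$. The vertices of $Z$ in the support of $y^-$ have the same weights in $y^+$, so this inequality also holds for $y^-$. Apply Lemma~\ref{LEM:pack} with $\rho^1=\rho^{[b]}$.

The pattern $\pi=(a,b,c,b\,y^-(Z))$ has $\mu_\pi\le\mu$. It suffices to prove that
\begin{equation}\label{EQ:goal}
h(y^-)\le h_\pi-\tfrac49\bigl(N(y^-)-\mu_\pi\bigr).
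\end{equation}
Indeed, $4/9>17/42\ge\eps$, so (\ref{EQ:transfer}) and Lemma~\ref{LEM:H}(b) then give $h(x)\le H(\mu)$. Note that $N(y^-)-\mu_\pi=Q/2$ and $\frac13\sum y_ir_i-\sigma^2/2=h_\pi-Q/3$ for $y=y^-$.

If $\xi<1$ for $y^-$, then $\kappa=r$ and (\ref{EQ:pack}) gives (\ref{EQ:goal}). So assume that $\xi=1$ for $y^-$. If $\eps\le2/9$, then Claim~\ref{C:J} and (\ref{EQ:transfer}) give $h(x)+\frac29\mu\le J_{2/9}$, a contradiction. Hence $\eps>2/9$, and $G$ is not complete.

(III.1). {\em The vertex $v$ does not exist.} By (\ref{EQ:Mq}), all indices $i$ except possibly one, say $i=1$, have $q_i\ge\eps/2$. Put $p=\rho_1y_1$. Then $\sum y_i\kappa_i\le2\sigma^2-p^2/2$ and $y_1\kappa_1\le\sigma p-p^2/2$. By (\ref{EQ:pack}),
\begin{align*}
L(x)\le L(y^-)&\le\frac{\sigma^2}6+\frac\eps2(a^2+\sigma c-2\sigma^2)+\frac{\eps\sigma p}2-\frac{p^2}6\\
&\le\frac\eps8+\frac{\sigma^2(1-3\eps)(4-3\eps)}{24}.
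\end{align*}
This contradicts (\ref{EQ:interp}) for the values $2/9$ and $17/42$.

(III.2). {\em The vertex $v$ exists.} By (\ref{EQ:transfer}), $h(y^+)+\frac29N(y^+)>J_{2/9}$. So $\xi<1$ for $y^+$, by Claim~\ref{C:J}. Let $\Sigma$ be the value of $\sum y_ir_i$ for $y^+$. Then
$$h(y^+)\le\Sigma/3-\sigma^2/2,\qquad N(y^+)\le\mu_0+\sigma c-\Sigma .$$
If $\Sigma\le2\sigma^2$, these give $h(y^+)+\frac29N(y^+)\le J_{2/9}$. Hence $\Sigma>2\sigma^2$.

Apply Lemma~\ref{LEM:pack} to $y^-$ again, now with $\rho_i^0=r_i/\sigma$ on $Z$ and $\rho_i^0=1$ elsewhere. Since $\sum\rho_i^0y_i\ge\Sigma/\sigma>2\sigma$, we have $\xi<1$. It follows that $\kappa_i=r_i$ on $Z$, and $r_i\le\kappa_i\le r_i+y_i$ elsewhere. For $i\notin Z$, (\ref{EQ:Mq}) applied to the edge $vi$ gives $q_i\ge\eps>2/9$. So (\ref{EQ:pack}) yields
$$h(y^-)\le h_\pi-\frac Q3+\frac Q9,$$
which is (\ref{EQ:goal}).

Every case has led to a contradiction, and Theorem~\ref{THM:Main} follows.\qed

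\end{document}
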